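\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\eto}{\rightsquigarrow}
\newcommand{\eeq}{\leftrightsquigarrow}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Stably bounding exotic $4$--manifolds]{Rational homology spheres stably bound simply connected exotic $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

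\begin{abstract}
We construct a single integral homology sphere $Z$ with the following property. For every rational homology $3$--sphere $Y$ and all large $n$, the connected sum of $Y$ with $n$ copies of $Z$ bounds a simply connected $4$--manifold that has non-zero Ozsv\'ath--Szab\'o invariant and infinitely many smooth structures. No contact structure or definite filling of $Y$ is assumed. After the same stabilization, every element of lowest degree in $HF^+(Y,\frt)$ is a sum of invariants of one $4$--manifold. The proof identifies Heegaard Floer homology with the homology of a finite simplicial complex, in such a way that maps of spheres into the complex are realized by cobordisms.
\end{abstract}

\maketitle

\section{Introduction}

Many simply connected $4$--manifolds carry infinitely many smooth structures. For manifolds with boundary, it is not known whether the boundary alone can prevent this. Etnyre, Min and Mukherjee \cite{EMM} studied the following question, which we state in the simply connected setting of their main theorems.

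\begin{question}\label{q1}
Does every closed oriented $3$--manifold bound a simply connected $4$--manifold with infinitely many smooth structures?
\end{question}

Let $X$ be a compact oriented $4$--manifold with connected boundary $Y$ and $b_2^+(X)\ge2$. The mixed map of \cite{OS06} assigns to each $\frs\in\Spin^c(X)$ an element $\Phi_{X,\frs}\in HF^+(Y)$, with coefficients in $\F=\F_2$. These elements are what detect the smooth structures in \cite{EMM}, and Questions~4 and~5 of that paper ask how many of them there are.

\begin{question}\label{q2}
Which elements of $HF^+(Y)$ come from $4$--manifolds? Is there always a non-zero one?
\end{question}

The known answers assume that $Y$ carries a suitable contact structure or embeds in a definite $4$--manifold. We show that for rational homology spheres no assumption is needed after connected sum with copies of one fixed manifold.

\subsection{Stable exotic fillings}
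Write $nZ$ for the connected sum of $n$ copies of $Z$.

\begin{theorem}\label{thm:exotic}
There is an oriented integral homology $3$--sphere $Z$ with the following property. For every oriented rational homology $3$--sphere $Y$ and all sufficiently large $n$, the manifold $Y\#nZ$ bounds a compact, simply connected $4$--manifold with infinitely many pairwise non-diffeomorphic smooth structures.
\end{theorem}

\begin{remark}
The content of the theorem is that $Z$ does not depend on $Y$. Exotic fillings of $Y\#-Y$ appear in \cite{Yasui,EMM}. Our lower bound on $n$ does depend on $Y$, and we do not prove that one can take $n=0$. So Questions~\ref{q1} and~\ref{q2} are not settled here without stabilization; see however Corollary~\ref{cor:reduce}.
\end{remark}

Yasui \cite{Yasui} built exotic fillings of symplectically fillable $3$--manifolds. Etnyre, Min and Mukherjee treated manifolds with non-zero contact invariant, and rational homology spheres that split a definite $4$--manifold. Their results cover all irreducible manifolds with $b_1>0$, so the remaining irreducible cases are rational homology spheres. They proposed to reach all $3$--manifolds by embedding them in closed symplectic $4$--manifolds, but Daemi, Lidman and Miller Eismeier \cite{DLM} showed that this is impossible. Akbulut and Yasui \cite{AY} and Mukherjee \cite{Muk} change a given boundary within its homology cobordism class, in a way that depends on that boundary. Kasprowski, Orson, Powell and Ray \cite{KOPR} give non-orientable exotic fillings of every orientable $3$--manifold.

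Theorem~\ref{thm:exotic} cannot follow from the contact criteria. If $Y$ has both the Poincar\'e sphere and its mirror as summands, then $Y\#nZ$ has no tight contact structure in either orientation \cite{EH}.

\subsection{Floer classes that come from $4$--manifolds}
Theorem~\ref{thm:exotic} follows from a stable answer to Question~\ref{q2}. Recall that the lowest non-zero graded piece of $\HFh(Y,\frt)$ maps isomorphically to that of $HF^+(Y,\frt)$.

\begin{theorem}\label{thm:main}
There are an integral homology sphere $Z$ and a class $\zeta\in\HFh(Z)$ with the following property. Let $Y$ be a rational homology sphere, let $\frt\in\Spin^c(Y)$, and let $x\ne0$ be an element of lowest degree in $\HFh(Y,\frt)$. Then for all large $n$ the image of $x\otimes\zeta^{\otimes n}$ in $HF^+(Y\#nZ)$ is non-zero and equals
\[
\Phi_{X,\frs_1}+\dots+\Phi_{X,\frs_r}
\]
for some simply connected $X$ with boundary $Y\#nZ$ and some $\frs_i\in\Spin^c(X)$. The manifold $X$ contains a Gompf nucleus $N_2$ whose regular fiber has simply connected complement.
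\end{theorem}

In particular, the existence questions for all rational homology spheres reduce to a question about one class.

\begin{corollary}\label{cor:reduce}
Suppose that some simply connected cobordism from $Z$ to $S^3$ induces, in some $\Spin^c$ structure, a map on $\HFh$ that is non-zero on $\zeta$. Then every rational homology sphere bounds a simply connected $4$--manifold with non-zero Ozsv\'ath--Szab\'o invariant and infinitely many smooth structures.
\end{corollary}

To prove Theorem~\ref{thm:main} we associate to each graph $\Gamma$ a sutured handlebody $N(\Gamma)$, whose Floer homology is the homology of the independence complex of $\Gamma$. We show that every $\HFh(Y,\frt)$ is the isomorphic image of such a group under surgery maps. By the Hurewicz theorem a class of lowest degree is carried by a sphere, and we realize a simplicial map from a sphere by further surgeries. Only one step is not realized directly, namely changing the cyclic order of the edges at a vertex. Each such change costs one copy of $Z$.

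Several ingredients are borrowed. The passage to handlebodies by drilling and twisting follows Li and Ye \cite{LY}; see also \cite{BLY}. The diagrammatic treatment of bypasses goes back to Honda \cite{Honda} and Mathews \cite{Mathews}. We use D.~Thurston's theorem on triple diagrams \cite{Thurston}, and Proposition~\ref{prop:flip} is modeled on Zarev's join map \cite{Zarev10}. The moves in Section~\ref{sec:moves} are versions of standard homotopy equivalences of independence complexes \cite{Ada,Eng}.

\subsection*{Organization} Section~\ref{sec:sfh} recalls sutured Floer homology and proves the local lemmas we need. Section~\ref{sec:graphs} passes from $3$--manifolds to graphs, and Section~\ref{sec:moves} realizes maps from spheres. The results above are proven in Section~\ref{sec:four}.

\section{Sutured Floer homology, bypasses, and wires}\label{sec:sfh}

\subsection{Elementary maps}
For a balanced sutured manifold \cite{Juh06} put $\cF(M,\gamma)=SFH(-M,-\gamma;\F)$. If $H_2(M)=0$, each $\Spin^c$ summand has a relative $\Z$--grading. A \emph{product handle} is a contact $1$--handle. Attaching one, or cutting along a product disk, does not change $\cF$. The components of a disconnected manifold are understood to be joined by product handles.

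Suppose $M'\subset M$, and $\xi$ is a contact structure on the complement that induces the sutures. If every component of the complement meets $\partial M$, there is a \emph{gluing map} $\cF(M')\to\cF(M)$ \cite{HKM,JZ}. These maps compose, respect $\Spin^c$ structures and relative gradings, and take contact classes to contact classes. An invariant $\xi$ gives the identity, and an overtwisted $\xi$ gives zero. The contact class of the tight ball generates $\cF(B^3)=\F$.

\begin{definition}
A map is \emph{elementary} if it is a composition of maps of the following kinds, or the restriction of such a composition to a summand:
\begin{enumerate}
\item the isomorphisms given by diffeomorphisms, by attaching product handles, and by cutting along product disks;
\item the $2$--handle maps \cite{Juh16} of integral surgeries on knots in the interior;
\item projections to $\Spin^c$ summands.
\end{enumerate}
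A class is \emph{elementary} if it is the image of the generator of $\cF(B^3)$ under an elementary map.
\end{definition}

\begin{lemma}\label{lem:elem}
Gluing maps are elementary. The dual of an elementary map is an elementary map between the mirror manifolds.
\end{lemma}

\begin{proof}
A gluing map is a composition of contact $1$--handle and $2$--handle maps \cite{HKM,JZ}. We express the latter as a surgery, as in \cite{BS16}. In a Heegaard diagram, a contact $2$--handle adds a band and curves $\alpha_0,\beta_0$ crossing in the band at a point $p$. Two opposite quadrants at $p$ meet the boundary, and the map is $\mathbf x\mapsto\mathbf x\times p$.

Attach a second band joining the two sides of the first; this is a product handle. Let $\beta'$ consist of its core and a cocore of the first band near $p$. It meets $\alpha_0$ and $\beta_0$ once each and misses the other curves. Replacing $\beta_0$ by $\beta'$ gives a stabilization of the original diagram, and the triangle map from $\beta'$ to $\beta_0$ is a surgery map. The boundary regions force the part of any triangle along $\beta'$ to be the small triangle with vertex $p$. So this map is $\mathbf x\mapsto\mathbf x\times p$.

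For the second claim, the dual of a surgery map is the surgery map of the same cobordism turned around \cite{Juh16}.
\end{proof}

\subsection{Bypass triangles and labeled disks}
From now until Section~\ref{sec:four} our sutured manifolds are handlebodies, except in Lemma~\ref{lem:handlebody}. We call $R_\pm$ the two \emph{colors}. We say that a handlebody \emph{vanishes} if its Floer homology does. This happens if the suture is disconnected and has a contractible component, which we call a \emph{loop}, because the manifold is then not taut \cite{Juh06}. A union of balls has rank one if each ball has connected suture, and vanishes otherwise.

A \emph{site} is a square in the boundary that meets the suture in three parallel arcs. It has three \emph{states}: the given one $o$, and the two obtained by bypass moves. We name these $0$ and $1$ so that the bypass gluing maps form the exact triangle \cite{EVZ,LS}
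\[
\cdots\to\cF(0)\to\cF(o)\to\cF(1)\to\cF(0)\to\cdots.
\]
Mirroring exchanges $0$ and $1$. Gluing maps with disjoint supports commute.

To compute, draw the strands vertically, number them consecutively, and read words from top to bottom. At a site on the strands $i,i+1,i+2$ the two new states are as follows.
\begin{itemize}
\item The state $a=a_i$ has an upper turnback joining $i,i+1$ and a lower turnback joining $i+1,i+2$.
\item The state $b=b_i$ has an upper turnback joining $i+1,i+2$ and a lower turnback joining $i,i+1$.
\end{itemize}
Thus $a_ia_i=a_i$ and $b_ib_i=b_i$, while $a_ib_i$, $b_ia_i$ and $a_ia_{i+1}$ contain loops. By choosing the direction of the numbering we can arrange either $a=1$ or $a=0$.

Let $D$ be an oriented, properly embedded disk meeting the suture in $2m>0$ points. A $\Spin^c$ structure determines a rotation number $r$ for a Legendrian realization of $\partial D$. The \emph{label} of $D$ is the pair $(k,l)$ with $k+l=m-1$ and $k-l=r$. We use three facts.
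\begin{enumerate}
\item[(L1)] The summand is zero if $k<0$ or $l<0$. This is the adjunction inequality \cite{Juh10}.
\item[(L2)] Removing a bigon between $\partial D$ and the suture is a destabilization, so it lowers $k$ or $l$ by one. Which one it lowers is the \emph{sign} of the bigon. The sign switches if we change either the color of the bigon or the side of $\partial D$ on which it lies.
\item[(L3)] Gluing maps supported away from $\partial D$ preserve the label.
\end{enumerate}

A \emph{marked handlebody} $H$ is a sutured handlebody with disjoint labeled disks that cut it into balls. The labels determine at most one $\Spin^c$ structure, and $\cF(H)$ denotes that summand. We write $H\eto H'$ if there is an elementary isomorphism $\cF(H)\to\cF(H')$ preserving relative gradings. We write $H\eeq H'$ if there are such maps in both directions. The direction matters, since the inverse of an elementary map is not known to be elementary.

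\subsection{Wires}
A \emph{wire} is a disk with label $(1,1)$. We picture its neighborhood as a vertical tube carrying six strands, numbered modulo $6$. Cutting it leaves two hexagons, called \emph{ports}. For $j$ modulo $3$, let $m_j$ be the matching $\{j,j+1\},\{j+2,j+5\},\{j+3,j+4\}$. These are the three \emph{cappings} of a port.

\begin{lemma}\label{lem:cut}
If $H$ has a disk labeled $(1,0)$ or $(0,1)$, then $H\eeq H'$, where $H'$ is cut along the disk and the strands on each side are joined by two arcs. At a wire, the state $a_i$ is related by $\eeq$ to the result of cutting the wire and capping with $m_i$ above and $m_{i+1}$ below. For $b_i$ the cappings are $m_{i+1}$ above and $m_i$ below.
\end{lemma}

\begin{proof}
Put a site just above a disk with four strands. The states $a_i$ and $b_{i+1}$ create a bigon of one sign, and $b_i$ and $a_{i+1}$ create a bigon of the other. By (L1) and (L2) one pair vanishes, say the second. So the bypass maps relating $o$ to $a_i$ and to $b_{i+1}$ are isomorphisms, and they go in opposite directions. Both states have a product disk, and cutting along it gives the same $H'$.

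At a wire in state $a_i$, remove the bigon and apply this to the site on $i+3,i+4,i+5$. The word $a_ib_{i+3}$ has two bigons of the same sign, so the surviving word is $a_ia_{i+3}$. Cutting its product disk gives the stated cappings. The case of $b_i$ is the same.
\end{proof}

So a wire lies in three exact triangles whose other terms have the wire cut. We call this \emph{resolving} the wire.

Suppose that a port has a \emph{monogon}, that is, an arc joining adjacent ends $j,j+1$ and bounding a disk. Then the terms in which this port is capped by $m_j$ vanish. This happens in two of the triangles, once for the state $a$ and once for $b$, and the surviving terms have the same suture. Hence a wire with a monogon can be cut, with $\eeq$ between the two handlebodies.

\begin{definition}
Let $u,v$ be disjoint sites and let $\epsilon\in\{0,1\}$. An \emph{$\epsilon$--wire} from $u$ to $v$ is a $1$--handle with feet $u,v$ whose cocore is a wire, glued as follows. Number its strands so that $a=\epsilon$. Then the state $o$ is $m_0$ at the upper foot and $m_1$ at the lower foot.
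\end{definition}

Exactly one such gluing respects the colors. A site $a_1$ on the handle can be slid next to the upper foot, and $ab$ has a loop. So the states $(o,a,b)$ of the upper foot are $(m_0,m_1,m_2)$. Similarly those of the lower foot are $(m_1,m_0,m_2)$. The three triangles therefore compare the $\epsilon$--wire with the following pairs of states at $(u,v)$:
\begin{equation}\label{eq:tri}
(o,o)\text{ and }(a,a);\qquad (a,b)\text{ and }(b,o);\qquad (b,a)\text{ and }(o,b).
\end{equation}
A $1$--wire maps to the first member of each pair. A $0$--wire receives a map from it.

\begin{lemma}\label{lem:torus}
Let $T$ be a solid torus whose meridian disk is a wire and whose suture runs around it in six parallel strands. Let $c\subset\partial T$ meet the suture twice and the meridian once. If $\cF(T)$ contains a non-zero contact class, then the contact $2$--handle along $c$ induces a non-zero map on $\cF(T)$.
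\end{lemma}

\begin{proof}
We can view $T$ as the exterior of an unknot with meridian $c$ and two sutures of slope $\pm3$. For slope $+3$ there are two tight structures, and both have extremal relative Euler class \cite{Honda}. So the slope is $-3$. The exterior of the Legendrian unknot with $tb=-3$ and rotation number $0$ then gives a class in $\cF(T)$ that maps to the class of the tight ball.
\end{proof}

\begin{lemma}\label{lem:redundant}
Number the strands so that $a=\epsilon$. Let $u$ be a site of $H$ on the strands $i,i+1,i+2$, and let $v$ be a site below it on $i+1,i+2,i+3$. Suppose that the strands $i+1,i+2$ bound a band running from $u$ to $v$. If $H'$ is obtained by adding an $\epsilon$--wire from $u$ to $v$, then $H\eeq H'$.
\end{lemma}

\begin{proof}
By duality we may take $\epsilon=0$. The state $(a,a)$ has a loop, so \eqref{eq:tri} gives a gluing map $f\colon\cF(H)\to\cF(H')$ that is an isomorphism.

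Call the upper ends of $u$ by $t_1,t_2,t_3$ and its lower ends by $s_1,s_2,s_3$, and use primes for $v$. The sides of the band are $s_2t_1'$ and $s_3t_2'$. In cyclic order, the strands of the wire are
\[
s_1t_2',\quad t_1t_1',\quad t_2s_1',\quad t_3s_2',\quad s_3s_3',\quad s_2t_3'.
\]
Let $c$ run along the band and over the handle, crossing only the first and last of these strands. A contact $2$--handle along $c$ cancels the $1$--handle and replaces these two strands by $s_1s_2$ and $t_2't_3'$. The resulting suture is the original one. Let $g$ be the map of this $2$--handle.

The composition $gf$ is the gluing map of a contact structure that is invariant outside a ball lying over $u$, $v$ and the band. If this ball is tight then $gf$ is the identity, and otherwise $gf=0$. The ball does not depend on $H$, so it suffices to test one example. Take $H=B^3$ with $u$ and $v$ joined by six parallel arcs. Its suture is connected, and $H'$ satisfies the hypotheses of Lemma~\ref{lem:torus}. So $gf\neq0$.
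\end{proof}

\section{From $3$--manifolds to graphs}\label{sec:graphs}

\subsection{The handlebody of a graph}
A \emph{gate} is a ball whose suture consists of three parallel circles, with some sites placed in a row along them to serve as ports. A disk that meets each circle twice cuts a gate into two gates. Such a disk is automatically a wire. Indeed, after resolving the ports on one side, that side has a loop or consists of one site. A site has bigons of both signs, so all other labels vanish.

Let $\Gamma$ be a finite graph without self-loops, with a cyclic order on the edges at each vertex. Define $N(\Gamma)$ by taking a gate for each vertex and a $1$--wire for each edge, with the ports in the given order. Each gate also has a spare site, whose state we call the state of the vertex. For the empty graph take $B^3$.

Write $n(v)$ for the set of neighbors of $v$, and $n[v]=n(v)\cup\{v\}$. If $v$ is in state $0$ or $1$, the port next to its spare site has a monogon. So we can cut the wires at $v$ one after another. By \eqref{eq:tri}, state $0$ leaves the state $o$ at the far ends of these wires, and state $1$ leaves the state $0$ there. Thus
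\begin{equation}\label{eq:states}
N(\Gamma;v=0)\eeq N(\Gamma-v),\qquad N(\Gamma;v=1)\eeq N(\Gamma-n[v]).
\end{equation}
The same argument shows that the handlebody vanishes if two adjacent vertices are in state $1$. It also vanishes if an isolated vertex is in state $o$. For an induced subgraph $\Gamma'\subset\Gamma$, \eqref{eq:states} and the bypass maps from $0$ to $o$ give an elementary \emph{inclusion map} $\cF(N(\Gamma'))\to\cF(N(\Gamma))$.

The \emph{independence complex} $I(\Gamma)$ has as simplices the sets of pairwise non-adjacent vertices.

\begin{proposition}\label{prop:homology}
Up to a shift of grading, $\cF(N(\Gamma))\cong\widetilde H_*(I(\Gamma);\F)$. Under these isomorphisms, the inclusion maps are those induced by inclusions of complexes.
\end{proposition}

\begin{proof}
The bypass triangle comes from a mapping cone of bordered sutured modules \cite{EVZ,LS}. Apply the pairing theorem \cite{Zarev09} at all spare sites at once. This gives a graded complex $\bigoplus_SC_S$ for $N(\Gamma)$, filtered by the subsets $S$ of the vertex set. Here $C_S$ computes the state that is $1$ on $S$ and $0$ elsewhere. Each face of the cube computes the state with $o$ in its free coordinates, and the inclusion maps come from subcomplexes.

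The homology of $C_S$ is $\F$ if $S$ is independent and zero otherwise. Let $S$ be independent and $v\in S$. The edge of the cube from $S$ to $S-v$ is acyclic, because it corresponds to an isolated vertex in state $o$. So the first page of the spectral sequence is the augmented simplicial chain complex, and the generator for $S$ has degree $|S|$ plus a constant. The higher differentials vanish for degree reasons.
\end{proof}

\subsection{Reduction to graphs}
The goal of this subsection is the following result.

\begin{theorem}\label{thm:graph}
For every rational homology sphere $Y$ and every $\frt\in\Spin^c(Y)$ there are a simple graph $\Gamma$ and an elementary isomorphism $\cF(N(\Gamma))\to\HFh(Y,\frt)$ preserving relative gradings.
\end{theorem}

\begin{lemma}\label{lem:handlebody}
There are a marked handlebody $H$ and an elementary isomorphism $\cF(H)\to\HFh(Y,\frt)$ preserving relative gradings.
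\end{lemma}

\begin{proof}
Let $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ be a diagram of a sutured manifold $M$ with $H_2(M)=0$, and let $\frt$ be a $\Spin^c$ structure with non-zero homology. Choose a properly embedded arc $\delta\subset\Sigma$ that crosses $\beta_1$ once and misses the other $\beta$--curves. Attach a band to $\Sigma$ at $\partial\delta$. Wind $\delta$ around $\beta_1$, in one direction, $n$ times on each side of the crossing. Close it up through the band to get a curve $\beta_1'$.

Replacing $\beta_1$ by $\beta_1'$ gives a sutured manifold $M'$, which is $M$ with the $2$--handle of $\beta_1$ removed. So $H_2(M')=0$, and $[\beta_1]$ has infinite order in $H_1(M')$. Each old generator has $2n$ copies in the winding region, and the $\Spin^c$ structures of consecutive copies differ by $[\beta_1]$. The number of other generators does not depend on $n$. Hence, for large $n$, some $\frt'\in\Spin^c(M')$ has as its generators exactly one copy of each generator in $\frt$.

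Since $\beta_1'$ meets $\beta_1$ once, the triangle map from $\beta_1'$ to $\beta_1$ is a surgery map. For one direction of winding, each copy is joined to its original by a thin holomorphic triangle. Give the winding region very small area. As in the proof of the large surgery formula \cite[Section~4]{OS04}, the map is then a bijection on generators plus terms of lower order in the area filtration. So it is a graded isomorphism from the summand $\frt'$ to the summand $\frt$.

Start with a diagram of punctured $Y$, and do this for each of its $\beta$--curves in turn. What remains is a handlebody.
\end{proof}

\begin{lemma}\label{lem:row}
Let $D$ be a disk of $H$ with label $(k,l)$ and $k\ge1$. Then $H'\eto H$ for some $H'$ in which $D$ has label $(k-1,l)$, there are $l$ new wires, and the other disks are unchanged. The same holds with $k$ and $l$ exchanged.
\end{lemma}

\begin{proof}
Draw the strands that cross $\partial D$ vertically, and number them cyclically so that $a=0$. Given a pattern $m$ near $\partial D$, put a site on $j,j+1,j+2$ above it and a site on $j+1,j+2,j+3$ below it. Let $\Psi_j(m)$ be the result of joining these sites by a $0$--wire. Put
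\[
\Psi=\Psi_{i+2l-2}\circ\dots\circ\Psi_{i+2}\circ\Psi_i,
\]
and apply $\Psi$ to a site on $i-1,i,i+1$ lying just above $\partial D$. Lemma~\ref{lem:redundant}, used from the inside out, gives $\Psi(o)\eto H$.

We claim that $\Psi(b_{i-1})$ vanishes for one parity of $i$. If $m$ has an upper turnback joining $j,j+1$, then $b_j\,m\,a_{j+1}$ has a loop. By \eqref{eq:tri} we may then replace $\Psi_j(m)$ by $m\,b_{j+1}$. The letter $b_{j+1}$ supplies an upper turnback joining $j+2,j+3$. By induction, $\Psi(b_{i-1})$ has the same homology as
\[
b_{i-1}\,b_{i+1}\cdots b_{i+2l-1},
\]
with $\partial D$ just below the first letter. This word uses $2l+3$ strands, which are distinct because $k\ge1$.

There is a bigon above $\partial D$ between the strands $i-1,i$. There are $l$ bigons of the opposite color below it, between $i+2j$ and $i+2j+1$ for $1\le j\le l$. By (L2) all $l+1$ have the same sign. Choose the parity of $i$ so that they lower the second entry of the label. The claim then follows from (L1).

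So $\Psi(a_{i-1})\eto\Psi(o)$. The letter $a_{i-1}$ makes a bigon of the other sign, and removing it changes the label of $D$ to $(k-1,l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Start with the handlebody $H$ of Lemma~\ref{lem:handlebody}, which does not vanish. We repeatedly replace $H$ by some $H'$ with $H'\eto H$.

\smallskip
\noindent{\bf Step 1.} {\em Arrange that all disks are wires.}

By Lemma~\ref{lem:row} each of the original disks can be reduced to a product disk, which we cut. Note that a disk labeled $(k,0)$ or $(0,l)$ is removed without adding wires.

\smallskip
\noindent{\bf Step 2.} {\em Arrange that each ball has at most three ports.}

Cut all the wires and shrink each port to a point. On each ball the suture becomes a diagram of oriented curves with alternating triple points. The diagram is connected, since otherwise every way of resolving the wires would give a vanishing term.

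Thurston's theorem \cite[Theorem~6]{Thurston} says that a triple diagram in a disk can be reduced to any minimal one with the same endpoint matching by removing monogons, dropping simple loops, and $2\leftrightarrow2$ moves. A $2\leftrightarrow2$ move takes two triple points joined by a bigon, with outer ends $\{1,2,3,4\}$ and $\{5,6,7,8\}$. It replaces them by two such points with outer ends $\{3,4,5,6\}$ and $\{7,8,1,2\}$. Puncture our sphere at a point of an edge. The minimal diagram then has no triple points, so some sequence of $2\leftrightarrow2$ moves produces a monogon.

Let $\mu$ be the number of ports lying on balls with at least four ports. Cutting the wire at a monogon of such a ball lowers $\mu$. So it suffices to show that we can either perform a given $2\leftrightarrow2$ move on such a ball without changing $\mu$, or else lower $\mu$.

Add a disk $D$ that cuts off the two ports and their bigon. It has eight strands, and we regard the two ports as lying above it. If its label is $(3,0)$ or $(0,3)$, we remove it as in Step~1, and $\mu$ drops. Otherwise Lemma~\ref{lem:row} replaces a neighborhood of $D$ by $\Psi_i(a_{i-1})$, where we may choose any $i$ of a prescribed parity. Now $D$ is a wire, and there is one other new wire. On each side their ports are joined by a bigon. The outer ends of these ports are
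\begin{align*}
&\{i-1,\dots,i+2\},\ \{i+3,\dots,i+6\}&&\text{on the upper side},\\
&\{i,\dots,i+3\},\ \{i+4,\dots,i+7\}&&\text{on the lower side}.
\end{align*}

If $i$ is even, take $i=2$. The upper ball then has four ports, six faces of one color and four of the other. Any capping of a port joins two corners of each color, so every capping of this ball has disconnected suture. This is impossible, as $H$ does not vanish.

So we may take $i=3$. The lower ball has then undergone the $2\leftrightarrow2$ move. On the upper ball two of the four ports are joined by three parallel arcs, and a disk with six strands cuts them off. Either this disk is a wire, or we remove it without adding wires. In both cases $\mu$ is unchanged.

\smallskip
\noindent{\bf Step 3.} {\em Identify the result with some $N(\Gamma)$.}

Cut all wires with monogons, and discard balls without ports. No arc now joins a port to itself. For each side of such an arc would contain another port, and each of these two ports would send all six of its arcs to the first. So a ball has two ports joined by six parallel arcs, or three ports joined in pairs by three parallel arcs. Both are gates.

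Consider a wire, numbered so that $a=1$. Let $m_p$ and $m_q$ be the states $o$ of its upper and lower ports. Choose $d\in\{2,3,4\}$ with $p+d+1\equiv q\pmod 3$. Parallel copies of the wire cut out $d$ balls, which we regard as two-port gates with states $o$ equal to $m_{p+1},\dots,m_{p+d}$. After doing this everywhere, all wires are $1$--wires and the graph is simple.
\end{proof}

\section{Moves on graphs}\label{sec:moves}

\subsection{Changing the cyclic orders}

\begin{proposition}\label{prop:flip}
There is a marked handlebody $\Omega$, with $\cF(\Omega)\cong\F$ generated by a contact class $\omega$, such that the following holds. If $\Gamma$ and $\Gamma'$ differ only in their cyclic orders, then $N(\Gamma)\eto N(\Gamma')\sqcup m\Omega$ for some $m$.
\end{proposition}

\begin{proof}
It suffices to exchange two adjacent ports. These lie in a three-port gate $g$ cut off by a wire. Once the states $o$ at its ports are prescribed, there are exactly two three-port gates, one for each cyclic order. We must replace $g$ by the other one.

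Let $H$ be any marked handlebody containing a three-port gate $g$, and let $H'$ be the result of this replacement. Let $\Theta$ consist of two gates $u,v$ joined by three $1$--wires. By Proposition~\ref{prop:homology} it has rank one. We will show that
\begin{equation}\label{eq:join}
H\sqcup\Theta\eto H'
\end{equation}
for one of the two cyclic orders at $v$.

\smallskip
\noindent{\bf Step 1.} {\em Construct the map.}

Let $P$ be the pair of pants $\partial g$ minus the ports. Reflection in the middle circle identifies $P$ with the corresponding part of $\partial u$, reversing the orientation and the colors. Cut $P$ along two arcs disjoint from the suture, which join the second port to the first and to the third. This gives a disk $P_0$. Gluing $g$ to $u$ along $P_0$, viewed as a convex surface with Legendrian boundary, induces a gluing map.

Gluing along all of $P$ would give $S^3$ minus three balls. So $g\cup_{P_0}u$ is that manifold minus standard neighborhoods of two Legendrian arcs. The spheres around the first and third balls are each punctured once, and become product disks. Cut along them. The $j$th wire of $g$ now continues as the $j$th wire of $\Theta$. We obtain an elementary map $J$ from $H\sqcup\Theta$ to $H$ with $g$ replaced by $v$. A capping that gives the $j$th port of $g$ the state $\sigma$ gives the $j$th port of $v$ a state $\rho_j(\sigma)$, where $\rho_j$ is a cyclic permutation of $(0,o,1)$.

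\smallskip
\noindent{\bf Step 2.} {\em Show that each $\rho_j$ is trivial and that $J$ is an isomorphism.}

Resolve each wire of $g$ by the triangle in which the port of $g$ receives the states $o$ and $0$. By the five lemma it is enough to study the eight maps
\[
J_S\colon\cF(g(S))\otimes\cF(\Theta)\to\cF(v(\rho S)),\qquad S\in\{o,0\}^3.
\]
A capped gate has rank one, unless all its states are $o$ or both $0$ and $1$ occur.

Let $S\ne(o,o,o)$. Apply to the wires of $\Theta$ the bypass maps of \eqref{eq:tri}: first the map to $(o,o)$ wherever $S_j=o$, and then the map to $(1,0)$ wherever $S_j=0$. Each time the third term vanishes. So these maps give an isomorphism from $\cF(\Theta)$ to the homology of two capped balls, and the capping of $u$ is the mirror image of $S$. The union of this ball with $g(S)$ along $P_0$ lies in the tight $S^3$ obtained by gluing along the whole boundary. It is therefore a tight ball, and the gluing map is non-zero. Since the bypass maps commute with the gluing, $J_S\ne0$.

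In particular $v(\rho S)$ has rank one for all seven such $S$. No $\rho_j$ can send $\{o,0\}$ to $\{0,1\}$, and the three sets $\rho_j\{o,0\}$ must agree, since otherwise some $\rho S$ would contain both $0$ and $1$. They cannot all be $\{1,o\}$, since then $\rho(0,0,0)=(o,o,o)$. So each $\rho_j$ is the identity. The seven maps $J_S$ are then isomorphisms, and for $S=(o,o,o)$ both sides vanish.

\smallskip
\noindent{\bf Step 3.} {\em Dualize.}

By Step~2, the two cyclic orders at $v$ give $H$ and $H'$ as targets. Fix the one that gives $H'$; this choice does not depend on $H$. That proves \eqref{eq:join}.

Let $\Omega$ be the mirror of $\Theta$. The mirror of a gate is a gate, so we may apply \eqref{eq:join} to the mirror of $H'$. Its dual is $H\eto H'\sqcup\Omega$. The wires of $\Omega$ are $0$--wires. So the mirror of the computation in Step~2 gives bypass isomorphisms from two tight balls to $\Omega$, and the generator of $\cF(\Omega)$ is a contact class.
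\end{proof}

\subsection{Homotopy equivalences}
Write $\Gamma\Rightarrow\Gamma'$ if $N(\Gamma)\eto N(\Gamma')\sqcup m\Omega$ for some $m$. This relation is transitive. By Proposition~\ref{prop:flip} it does not depend on the cyclic orders.

\begin{lemma}\label{lem:moves}
The following hold.
\begin{enumerate}
\item[(M1)] Let $pq$ be an edge. If another edge joins $p$ and $q$, or if $\Gamma-n[p]-n[q]$ has an isolated vertex, then $\Gamma\Rightarrow\Gamma-pq$.
\item[(M2)] If $q$ is adjacent to a leaf, then $\Gamma\Leftrightarrow\Gamma-n[q]$.
\item[(M3)] Let $p,y,s,q$ be a path with $y,s$ of degree two and $p,q$ non-adjacent. Then $\Gamma\Leftrightarrow\Gamma'$, where $\Gamma'$ has the path contracted to a vertex.
\item[(M4)] If $p,y,z,y',q$ is a path with $z$ of degree two, then $\Gamma\Rightarrow\Gamma+pq$.
\item[(M5)] Let $v,x,w,x'$ be a $4$--cycle. Form $\Gamma'$ by deleting its four edges, and adding vertices $y,s,y'$ and edges $vy,\,wy,\,ys,\,sy',\,y'x,\,y'x'$. Then $\Gamma\Rightarrow\Gamma'$.
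\end{enumerate}
\end{lemma}

\begin{proof}
Number all strands so that $a=1$. In (M1) the term $(a,a)$ of \eqref{eq:tri} vanishes. In (M2) the port of the leaf has a monogon, and cutting the wire puts $q$ in state $1$. In (M3) the three wires shift the state $o$ from $m_0$ to $m_3=m_0$, so the gates along the path together form a single gate.

The gates along any path form a tube with six strands. The circles of the $j$th gate appear as the triples $(j,j+1,j+2)$ and $(j+3,j+4,j+5)$. By changing cyclic orders we may put its remaining ports on whichever triple we like.

For (M4), take $j=0,\dots,4$ along the path. Put the remaining ports of $y$ on $(4,5,0)$ and those of $y'$ on $(3,4,5)$. Then the strands $1,2$ bound a band from a site of $p$ on $(0,1,2)$ to a site of $q$ on $(1,2,3)$. Lemma~\ref{lem:redundant} applies.

For (M5), split off from each of the four vertices a three-port gate containing its two ports on the cycle. These gates form a solid torus with four outer ports, which we also call $v,x,w,x'$. Put them on the triples $(0,1,2)$, $(1,2,3)$, $(5,0,1)$, $(0,1,2)$ respectively. On returning to $v$, strand $j$ becomes strand $j+2$. Let $c$ pass $v$ and $x$ between the strands $5$ and $0$, cross strand $5$, pass $w$ and $x'$, and close up after crossing strand $4$. Attach a contact $2$--handle along $c$.

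We first identify the result. Name the ends of each port as in Lemma~\ref{lem:redundant}. The arcs on the solid torus are
\begin{gather*}
s_1(v)t_2(w),\quad s_2(v)t_1(x),\quad s_3(v)t_2(x),\\
s_1(x)t_3(w),\quad s_2(x)t_3(x'),\quad s_3(x)t_1(w),
\end{gather*}
together with the six obtained by exchanging $v$ with $w$ and $x$ with $x'$. The $2$--handle produces a ball. It replaces $s_3(x)t_1(w)$ and $s_3(x')t_1(v)$ by $s_3(x)s_3(x')$ and $t_1(v)t_1(w)$.

Now $v$ and $w$ are joined by three parallel arcs at their ends $s_1,t_1,t_2$. Likewise $x$ and $x'$ are joined at $s_2,s_3,t_3$. So the ball is a union of two gates $y,y'$ along a wire. At each outer port, the state $o$ of the new gate is the old state $b$. Hence the four outer wires have become $1$--wires. After subdivision, the wire between $y$ and $y'$ is a path with $0$, $1$ or $2$ interior vertices. Putting $v$ and $x$ in state $1$ creates a loop, so by \eqref{eq:states} the number is $1$. Thus the result is $N(\Gamma')$.

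It remains to see that the $2$--handle map is an isomorphism. By resolving the outer wires and using the five lemma, we may assume that $\Gamma$ is the $4$--cycle, with $(v,x,w,x')$ in a state in $\{0,1\}^4$. By \eqref{eq:states}, source and target both have rank one for the seven independent states, and both vanish for the others. If two independent states differ at one vertex, then both sides vanish when that vertex is in state $o$. So the map is non-zero for all seven states or for none.

In the sequence
\[
(0,1,0,0),\quad(o,1,0,0),\quad(o,o,0,0),\quad(o,o,0,o),\quad(o,o,o,o),
\]
consecutive states lie in a bypass triangle whose third term vanishes in both source and target. So it suffices to test $(o,o,o,o)$. There the source is generated by a contact class, namely the image of the class of a single edge under the inclusion map. The map is non-zero by Lemma~\ref{lem:torus}.
\end{proof}

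\begin{lemma}\label{lem:fold}
Let $\Gamma$ be a simple graph such that $N(\Gamma)$ does not vanish. If $v\ne w$ and $n(w)\subset n(v)$, then $\Gamma\Rightarrow\Gamma-v$.
\end{lemma}

\begin{proof}
If $q\in n(v)\setminus n(w)$, then $w$ is isolated in $\Gamma-n[v]-n[q]$. So by (M1) we may assume $n(v)=n(w)$. We induct on the size $d$ of this set, which is positive because $N(\Gamma)$ does not vanish.

If $n(v)=\{x\}$, then (M2) relates both $\Gamma$ and $\Gamma-v$ to $\Gamma-n[x]$. If $d\ge2$, apply (M5) with two common neighbors $x,x'$. Now $v$ and $w$ have $d-1$ common neighbors, so we may delete $v$. Contracting the path $w,y,s,y'$ by (M3) gives $\Gamma-v$.
\end{proof}

\begin{lemma}\label{lem:subdivide}
If $\Gamma,\Gamma'$ are simple graphs and $I(\Gamma')$ is the stellar subdivision of $I(\Gamma)$ at an edge, then $\Gamma\Rightarrow\Gamma'$.
\end{lemma}

\begin{proof}
Let the edge be $\{h_1,h_2\}$. Then $\Gamma'$ is obtained from $\Gamma$ by adding a vertex $z$ adjacent to $n(h_1)\cup n(h_2)$, and then joining $h_1$ to $h_2$.

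Attach to $\Gamma$ new paths $h_i,r_i,y_i,x_i$ for $i=1,2$, and a new vertex $z$ adjacent to $y_1$ and $y_2$. This is allowed by (M2), applied to the leaves $x_1$ and $x_2$. Add the edge $x_1x_2$ by (M4), using the path through $z$.

For each original neighbor $q$ of $h_i$, add edges $x_iq$ and $zq$ by (M4), using the paths through $r_i$. Then delete $h_iq$ by (M1), the isolated vertex being $y_i$. Now $h_i$ is a leaf, and (M2) deletes $h_i,r_i,y_i$. Finally remove repeated edges by (M1). The result is $\Gamma'$, with $x_i$ in place of $h_i$.
\end{proof}

\begin{proposition}\label{prop:sphere}
Let $\Gamma$ be a simple graph, and let $x\ne0$ be a class of lowest degree in $\cF(N(\Gamma))$. Then $x\otimes\omega^{\otimes m}$ is elementary for some $m$.
\end{proposition}

\begin{proof}
Adding a disjoint edge to $\Gamma$ suspends $I(\Gamma)$, and is allowed by (M2). So assume that $K=I(\Gamma)$ is simply connected. View $x$ as a class in $\widetilde H_d(K;\F)$. Below degree $d$ the reduced integral homology of $K$ is finite of odd order. By the Hurewicz theorem modulo finite groups of odd order, $x=f_*[S^d]$ for some map $f\colon S^d\to K$.

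The independence complex of $d+1$ disjoint edges is a $d$--sphere. Repeatedly bisecting a longest edge makes its mesh arbitrarily small. So we may take $f$ to be a simplicial map $I(\Gamma_0)\to K$, where $I(\Gamma_0)$ is such a subdivision. By (M2) and Lemma~\ref{lem:subdivide} we have $\emptyset\Rightarrow\Gamma_0$.

Form $\Gamma_1$ from $\Gamma_0\sqcup\Gamma$ by joining each vertex $s$ of $\Gamma_0$ to the neighbors of $f(s)$ in $\Gamma$. Since $f$ is simplicial, $n(f(s))\subset n(s)$ in $\Gamma_1$. Hence $I(\Gamma_1)$ deformation retracts to $K$ by a map extending $f$. The inclusion map $\iota$ from $\Gamma$ to $\Gamma_1$ is therefore an isomorphism. The inclusion map from $\Gamma_0$ sends the generator to $\iota(x)$.

Lemma~\ref{lem:fold} gives $\Gamma_1\Rightarrow\Gamma$. Call the resulting isomorphism $\phi$, suppressing the factors of $\omega$. The automorphism $\phi\iota$ of a finite vector space has finite order $r$. So $(\phi\iota)^{r-1}\phi$ takes $\iota(x)$ to $x$.
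\end{proof}

\section{Building the $4$--manifolds}\label{sec:four}

We first define $Z$ and $\zeta$.

\begin{lemma}\label{lem:Z}
There are an integral homology sphere $Z$ and a contact structure on $-Z$ whose class $\zeta\in\HFh(Z)$ is non-zero in $HF^+(Z)$ and is the image of $\omega$ under a gluing map.
\end{lemma}

\begin{proof}
Baldwin and Sivek \cite{BS21} identify the contact class of a sutured contact manifold with the contact class of a closed contact manifold containing it. The latter class lies in $HF^+$ with Novikov coefficients twisted by a curve $\eta$. So the contact structure on $\Omega$ defining $\omega$ embeds in a closed contact manifold $Y_0$ whose twisted contact class is non-zero.

Choose a framed link in $Y_0$ on which surgery gives a homology sphere. Since $\Omega$ is a handlebody, we can make the link disjoint from it. By tying in positive torus knots locally and stabilizing, we may assume that the surgery is Legendrian. This does not change the homology of the result, which we call $-Z$.

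The curve $\eta$ is null-homologous in the trace of the surgery, so the twisting extends over the trace and is trivial on $Z$. The twisted cobordism map takes the contact class of $-Z$ to that of $Y_0$, up to a unit \cite{OS04g}. So the former is non-zero in $HF^+(Z)$. The complement of $\Omega$ and a Darboux ball gives the gluing map.
\end{proof}

We use two results of Etnyre, Min and Mukherjee.
\begin{enumerate}
\item[(A)] \cite[Theorem~1.13]{EMM} Every closed contact $3$--manifold $(Y_1,\xi_1)$ has a simply connected cap $C$ with $b_2^+\ge2$ and $\Phi_{C,\frs_0}=c^+(\xi_1)\in HF^+(-Y_1)$. It contains a nucleus $N_2$ whose regular fiber has simply connected complement.
\item[(B)] \cite[Corollary~1.11 and the proof of Theorem~1.1]{EMM} Let $X$ be simply connected, with connected boundary and $b_2^+\ge2$, and suppose it contains such a nucleus. If some $\Phi_{X,\frs}$ is non-zero, then knot surgeries on the fiber using the torus knots $T_{2,2i+1}$ are homeomorphic to $X$ and pairwise non-diffeomorphic.
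\end{enumerate}

\begin{proposition}\label{prop:four}
Let $Y'$ be a closed, connected, oriented $3$--manifold and let $y\in\HFh(Y')$ be elementary. Then the image of $y$ in $HF^+(Y')$ is a sum of invariants $\Phi_{X,\frs}$ of one simply connected $X$ with boundary $Y'$ that contains a nucleus as in {\rm(A)}.
\end{proposition}

\begin{proof}
Consider the sequence of operations that produces $y$. Attach all its product handles at the start, and omit all its cuts along product disks. The effect is only that each manifold in the sequence acquires extra product handles. We obtain a framed link in a product sutured manifold $\Sigma\times I$, with surgery $-Y'\#(\Sigma'\times I)$. We may assume that $\partial\Sigma$ is connected. By the composition law \cite{Juh16},
\[
y=\sum_{\frs\in\mathfrak S}F_{W,\frs}(1),
\]
where $W$ is the trace of the surgery and $\mathfrak S$ is a finite set of relative $\Spin^c$ structures that agree on $\Sigma\times I$.

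The two ends of $W$ have the same sutured boundary. Close both up with one more contact handlebody $\Sigma\times I$. The incoming end becomes the contact manifold $(Y_1,\xi_1)$ of an open book $(\Sigma,\varphi)$, where we are free to choose $\varphi$. The outgoing end becomes $-Y'\#Y_2$, where $(Y_2,\xi_2)$ has monodromy $\varphi\varphi_0$ for some fixed $\varphi_0$.

Start with $\varphi=\varphi_0^{-1}$ and add positive Dehn twists until $Y_1$ is a homology sphere, as in \cite[Section~6]{EMM}. Then $\xi_2$ is Stein fillable. Gluing maps commute with surgery maps \cite{Juh16}. Since $H^1(Y_1)=0$, the elements of $\mathfrak S$ remain distinct on the closed-up cobordism $\overline W$ from $-Y_1$ to $Y'\#-Y_2$. Therefore
\[
\sum_{\frs\in\mathfrak S}\widehat F_{\overline W,\frs}\bigl(\hat c(\xi_1)\bigr)=y\otimes\hat c(\xi_2).
\]

A punctured Stein filling of $\xi_2$, turned around, takes $\hat c(\xi_2)$ to the generator of $\HFh(S^3)$ \cite{OS05}. Its handles give a cobordism $W'$ from $Y'\#-Y_2$ to $Y'$ that takes $y\otimes\hat c(\xi_2)$ to $y$.

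Let $X=C\cup\overline W\cup W'$, with $C$ as in (A). It is obtained from $C$ by attaching $2$--handles and $3$--handles. So it is simply connected, as is the complement of the fiber. Cobordism maps commute with $\HFh\to HF^+$, and the composition law for the mixed map \cite{OS06} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:graph} and Proposition~\ref{prop:sphere}, the class $x\otimes\omega^{\otimes m}$ is elementary for some $m$. By Lemmas~\ref{lem:elem} and~\ref{lem:Z}, so is $x\otimes\zeta^{\otimes m}$. The contact class $\zeta$ is itself elementary. Hence $x\otimes\zeta^{\otimes n}\in\HFh(Y\#nZ)$ is elementary for all $n\ge m$, and Proposition~\ref{prop:four} provides $X$.

By duality, a class in $\HFh$ of a rational homology sphere is non-zero in $HF^+$ exactly when it pairs non-trivially with the reduction of a class in $HF^-$ of the mirror. This holds for $x$ and for $\zeta$. By the K\"unneth formula for $CF^-$ it holds for $x\otimes\zeta^{\otimes n}$.
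\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
The group $\HFh(Y,\frt)$ is non-zero, so Theorem~\ref{thm:main} gives a manifold $X$ with some $\Phi_{X,\frs}\ne0$. Now apply (B).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduce}]
Take $X$ as in Theorem~\ref{thm:main}, and attach a copy of the given cobordism along each of the $n$ summands $Z$ of its boundary. The result is simply connected, has boundary $Y$, and contains the nucleus. The attached cobordism takes $x\otimes\zeta^{\otimes n}$ to $x$, which is non-zero in $HF^+(Y)$. So some invariant of the new manifold is non-zero, and (B) applies.
\end{proof}

\end{document}
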